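\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,hyperref}
\usepackage[round]{natbib}
\def\E{\mathbb{E}}
\def\Sig{\varSigma}
\def\Ph{\bar\Phi}
\def\lmax{\lambda_{\max}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\shc}{shc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Tail inequalities for sums of random matrices,\\ one eigenvalue at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the upper tail of a sum of independent random matrices by a sum of
scalar Bennett bounds, one for each eigenvalue of the variance matrix, with no
prefactor. Thus the union bound for diagonal matrices remains valid for matrices
that do not commute. The result sharpens the matrix Bernstein inequalities that
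use the dimension or the intrinsic dimension, applies even when the variance has
infinite trace, and identifies the worst case to leading order for every
variance matrix. For Gaussian series we obtain the optimal tail up to a
universal constant. We also show that the bounds fail for martingales, and give
an application to principal component analysis.
\end{abstract}

\section{Introduction}

Let $S$ be a sum of independent, centered, symmetric $d\times d$ random matrices
with eigenvalues at most $b$. Let $V:=\E[S^2]$ have eigenvalues
$\sigma^2=v_1\ge v_2\ge\dotsb\ge v_d$. The matrix exponential moment method of
\citet{AW02} and \citet{Tropp12a} shows that $\lmax(S)$ exceeds
$\sqrt{2\sigma^2t}+bt/3$ with probability at most $de^{-t}$. \citet{HKZ11}
replaced this probability by $k\cdot t(e^t-t-1)^{-1}$, where
$k:=\tr(V)/\sigma^2$ is the intrinsic dimension. \citet{Minsker17} and
\citet{Tropp15} then removed the factor $t$ at the cost of a constant. The best
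such bound that we know of is $\frac{e}{e-1}ke^{-t}$, due to \citet{MR26}.

All of these results reduce $V$ to two numbers, and so they overcharge for its
small eigenvalues. If the summands are diagonal, one can do much better by
applying Bennett's inequality to each diagonal entry and adding up. We prove
that the resulting bound holds for arbitrary summands: for $x\ge5\sigma+3b$,
\begin{equation}\label{eq:intro}
\Pr[\lmax(S)\ge x]\le\sum_j\exp\left(-\frac{v_j}{b^2}\,
h\Bigl(\frac{bx}{v_j}\Bigr)\right),
\qquad h(u):=(1+u)\log(1+u)-u.
\end{equation}
In particular, for $t\ge9$ the prefactor $\frac{e}{e-1}\tr(V/\sigma^2)$ above
can be lowered to $\tr((V/\sigma^2)^{t/3})$. For every $V$, each term
in~\eqref{eq:intro} is sharp up to the losses already present in the scalar
Bennett inequality. For Gaussian series we remove these losses too: the tail of
the largest eigenvalue is at most a universal constant times that of the
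diagonal Gaussian matrix with the same variance. Our results require
independence, whereas \citet{HKZ11} allow martingales. We show that this
restriction is necessary, as is some lower bound on $x$ in~\eqref{eq:intro}.

Some earlier bounds also use more of the spectrum of $V$. The noncommutative
Khintchine inequality~\citep{LPP91} involves $\tr(V^p)$, but with one exponent
$p$ for all eigenvalues. Sharp dimension-free bounds are known for matrices with
independent entries~\citep{vH17,LvHY18}, and for sample covariances under
subgaussian-type assumptions~\citep{KL17,Zhi24}. The inequalities of
\citet{BBvH23} and \citet{BKNPW26} use information beyond $V$ to detect
noncommutativity; they depend on $d$, and neither imply ours nor follow from
them. Our approach is to replace the scalar parameter of the exponential moment
method by a matrix, which is chosen by a fixed point argument.

\section{Preliminaries}

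Throughout, $X_1,\dotsc,X_n$ are independent real symmetric $d\times d$ random
matrices such that
\begin{equation}\label{eq:assume}
\E[X_i]=0,\qquad \lmax(X_i)\le b\ \text{ almost surely},\qquad
\sum_{i=1}^n\E[X_i^2]\preceq V\preceq\sigma^2I
\end{equation}
for some $b,\sigma>0$ and a fixed matrix $V$ with eigenvalues
$v_1\ge\dotsb\ge v_d$. Let $S_m:=\sum_{i\le m}X_i$ and
$S^*:=\max_{m\le n}\lmax(S_m)$. Stopping times refer to the filtration generated
by the $X_i$. Scalar functions act on symmetric matrices through their
eigenvalues, and $N_x(H)$ is the number of eigenvalues of $H$ that are at least
$x$. We write $\psi(\theta):=e^\theta-\theta-1$.

We rely on two concavity results.
\begin{theorem}[\citealp{Lieb73}]\label{thm:lieb}
Let $H$ be symmetric and $s\in[0,1]$. Then $M\mapsto\tr\exp(H+\log M)$ and
$M\mapsto\tr(HM^sHM^{1-s})$ are concave on the positive definite matrices.
\end{theorem}

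The first lemma is a matrix form of the transportation
method~\citep[Chapter~8]{BLM13}. It rests on the link between
Theorem~\ref{thm:lieb} and relative entropy~\citep{Tropp12b}, and is close to
the subadditivity of matrix entropy~\citep{CT14}. This is the step that needs
independence.

\begin{lemma}\label{lem:entropy}
Let $Y_1,\dotsc,Y_n$ be independent, integrable symmetric random matrices whose
eigenvalues are bounded above. Let $R$ be a function of them with
$\epsilon I\preceq R\preceq I$ for some $\epsilon>0$, and write $\E[R]=e^{-K}$.
Then
\[
\sum_{i=1}^n\E\tr(RY_i)\le\tr(Ke^{-K})
+\sum_{i=1}^n\E\tr\bigl(e^{-K+Y_i}-e^{-K}\bigr).
\]
\end{lemma}
\begin{proof}
Let $R_i:=\E[R\mid Y_1,\dotsc,Y_i]$. Klein's inequality states that
$\tr(MH)\le\tr(M\log M-M+e^H)$ for $M\succ0$ and symmetric $H$. Take $M=R_i$ and
$H=\log R_{i-1}+Y_i$. Since $(R_i)$ is a martingale,
\[
\E\tr(RY_i)=\E\tr(R_iY_i)\le
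\E\tr(R_i\log R_i-R_{i-1}\log R_{i-1})-\tr e^{-K}
+\E\tr\exp(\log R_{i-1}+Y_i).
\]
The matrix $R_{i-1}$ is independent of $Y_i$ and has mean $e^{-K}$. So by
Theorem~\ref{thm:lieb} and Jensen's inequality, applied conditionally on $Y_i$,
the last term is at most $\E\tr e^{-K+Y_i}$. Sum over $i$, and use
$\tr(R\log R)\le0$ and $R_0=e^{-K}$.
\end{proof}

The second lemma is the main new ingredient. Call a function
$\vartheta\colon[0,\infty)\to(0,\infty)$ \emph{admissible} if it is
nondecreasing and
\begin{equation}\label{eq:admissible}
\frac{\vartheta(\ell')}{\vartheta(\ell)}\le1+\frac{\ell'-\ell}{\vartheta(\ell)+5}
\qquad\text{for all }0\le\ell\le\ell'.
\end{equation}
Such a function is $1$-Lipschitz, and $\ell-\vartheta(\ell)\to\infty$ as
$\ell\to\infty$. For constant $\vartheta$, the lemma follows from the
Golden--Thompson inequality. The point is that nothing is lost when $\vartheta$
varies.

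\begin{lemma}\label{lem:trace}
Let $\vartheta$ be admissible, $K\succeq0$, and $\Theta:=\vartheta(K)$. For
every symmetric $X\preceq I$,
\begin{equation}\label{eq:trace}
\tr\exp\bigl(-K+\Theta^{1/2}X\Theta^{1/2}\bigr)\le
\tr\Bigl(e^{-K}\bigl(I+\Theta X+\psi(\Theta)X^2\bigr)\Bigr).
\end{equation}
Moreover, $\ell\mapsto e^{-\ell}\psi(\vartheta(\ell))$ is nonincreasing.
\end{lemma}
\begin{proof}
For $\ell\ge0$, let $K_\ell:=\max\{K,\ell\}$ and
$\Theta_\ell:=\vartheta(K_\ell)$. Let $F(\ell)$ be the left side
of~\eqref{eq:trace} minus the right side, with $(K_\ell,\Theta_\ell)$ in place
of $(K,\Theta)$. We must show that $F(0)\le0$. The function $F$ is locally
Lipschitz. For large $\ell$ we have $K_\ell=\ell I$, so
$F(\ell)=O(e^{\vartheta(\ell)-\ell})\to0$. It therefore suffices to prove that
$F'\ge0$ almost everywhere.

Fix $\ell>0$ that is not an eigenvalue of $K$ and at which $\vartheta$ is
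differentiable. Put
\[
\theta:=\vartheta(\ell),\qquad r:=\theta+5,\qquad
\beta:=\vartheta'(\ell)/\theta,\qquad
\chi(z):=e^z(1-\beta z)-1-(1-\beta)z .
\]
By~\eqref{eq:admissible}, $0\le\beta\le1/r$. Let $P$ be the spectral projector
of $K$ for $[0,\ell)$, and let
\[
Y:=\Theta_\ell^{1/2}X\Theta_\ell^{1/2},\qquad Z:=Y-(K_\ell-\ell I).
\]
Then $ZP=YP$ and $PZP=\theta PXP$. The derivative of $-K_\ell+Y$ in $\ell$ is
\[
-P+\tfrac\beta2(PY+YP)=-P+\tfrac\beta2(PZ+ZP),
\]
so the derivative of the left side of~\eqref{eq:trace} is
$-e^{-\ell}\tr(Pe^Z(I-\beta Z))$. The derivative of
$e^{-\ell}\psi(\vartheta(\ell))$ is $-e^{-\ell}\chi(\theta)$, so the derivative
of the right side is
$-e^{-\ell}\tr(P(I+(1-\beta)\theta X+\chi(\theta)X^2))$. Hence
\begin{equation}\label{eq:Fprime}
e^\ell F'(\ell)=\chi(\theta)\tr(PX^2)-\tr(P\chi(Z)).
\end{equation}

Next we bound $\chi$ by a rational function. Let $g(z):=(r-z)\chi(z)$, so
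$g(0)=g'(0)=0$. For $z\le\theta$ we have $s:=r-z\ge5$, and
\[
g'''(z)=e^z\bigl((1-\beta r)(s-3)+\beta(s^2-6s+6)\bigr)\ge0 .
\]
Thus $g(z)/z^2=\int_0^1(1-u)g''(uz)\,du$ is nondecreasing on $(-\infty,\theta]$.
Its value at $0$ is $r(1/2-\beta)>0$. It follows that $\chi(\theta)>0$, which
proves the last claim of the lemma, and that
\begin{equation}\label{eq:rational}
\chi(z)\le\frac{5\chi(\theta)}{\theta^2}\cdot\frac{z^2}{r-z}
\qquad\text{for all }z\le\theta .
\end{equation}

Finally, \eqref{eq:admissible} gives
$rI+K_\ell-\ell I\succeq(r/\theta)\Theta_\ell$, and $X\preceq I$ gives
$Y\preceq\Theta_\ell$. Therefore
\[
rI-Z\succeq\frac5\theta\,\Theta_\ell\succeq5I .
\]
In particular $Z\preceq\theta I$ and
$(rI-Z)^{-1}\preceq(\theta/5)\Theta_\ell^{-1}$. By~\eqref{eq:rational} and
$ZP=YP$,
\[
\tr(P\chi(Z))\le\frac{5\chi(\theta)}{\theta^2}\tr\bigl(PY(rI-Z)^{-1}YP\bigr)
\le\frac{\chi(\theta)}{\theta}\tr\bigl(PY\Theta_\ell^{-1}YP\bigr)
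=\chi(\theta)\tr(PX^2).
\]
So~\eqref{eq:Fprime} is non-negative.
\end{proof}

\section{Eigenvalue-wise tail inequalities for sums of random matrices}

\subsection{A generic inequality}

The usual method applies Markov's inequality to $\tr\exp(\theta(S_n-xI))$, so a
single $\theta$ has to serve all eigenvalues of $V$. We work instead with
$\Theta^{1/2}(S_n-xI)\Theta^{1/2}$, which has the same inertia as $S_n-xI$ for
every $\Theta\succ0$. The matrix $\Theta$ that we use need not commute with $V$.

\begin{theorem}\label{thm:generic}
Assume~\eqref{eq:assume} with $b=1$. For any admissible $\vartheta$, any $x>0$,
and any stopping time $\tau\le n$,
\[
\E[N_x(S_\tau)]\le\sum_{j=1}^d\sup_{\ell\ge0}f(\ell,v_j),
\qquad\text{where}\quad
f(\ell,v):=e^{-\ell}\bigl(1+\ell-x\vartheta(\ell)+v\,\psi(\vartheta(\ell))\bigr).
\]
The same bound holds for $\Pr[S^*\ge x]$.
\end{theorem}
\begin{proof}
Let $E$ be the spectral projector of $S_\tau$ for $[x,\infty)$, and fix
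$\epsilon\in(0,1)$. For a deterministic $M$ with $\epsilon I\preceq M\preceq I$,
let $\Theta_M:=\vartheta(-\log M)$, and let
\[
\Pi_M:=\Theta_M^{-1/2}E\,\bigl(E\Theta_M^{-1}E+I-E\bigr)^{-1}E\,\Theta_M^{-1/2}
\]
be the orthogonal projector onto the range of $\Theta_M^{-1/2}E$. Its rank is
$N_x(S_\tau)$. By dominated convergence,
$M\mapsto\epsilon I+(1-\epsilon)\E[\Pi_M]$ is a continuous map of the compact
convex set $\{\epsilon I\preceq M\preceq I\}$ into itself. By Brouwer's theorem
it has a fixed point $M=e^{-K}$. Put
\[
\Theta:=\vartheta(K),\qquad R:=\epsilon I+(1-\epsilon)\Pi_M,\qquad
Y_i:=\Theta^{1/2}X_i\Theta^{1/2}.
\]
Then $\E[R]=e^{-K}$, so Lemmas~\ref{lem:entropy} and~\ref{lem:trace} and
$\E[X_i]=0$ give
\begin{equation}\label{eq:upper}
\E\tr\bigl(R\,\Theta^{1/2}(S_n-xI)\Theta^{1/2}\bigr)
\le\tr\Bigl(e^{-K}\bigl(K-x\Theta+\psi(\Theta)V\bigr)\Bigr).
\end{equation}
Since $R$ is determined at time $\tau$, optional stopping lets us replace $S_n$
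by $S_\tau$ on the left. The quadratic form of
$\Theta^{1/2}(S_\tau-xI)\Theta^{1/2}$ is non-negative on the range of $\Pi_M$.
So the left side of~\eqref{eq:upper} is at least
\[
\epsilon\,\E\tr(\Theta(S_\tau-xI))=-\epsilon x\tr\Theta
\ge-\epsilon xd\,\vartheta(\log(1/\epsilon))=:-\delta_\epsilon .
\]
Add $\tr e^{-K}$ to both sides, and evaluate the trace on the right in an
orthonormal eigenbasis $u_1,\dotsc,u_d$ of $V$. This gives
\[
(1-\epsilon)\E[N_x(S_\tau)]\le\tr e^{-K}
\le\delta_\epsilon+\sum_ju_j^\top f(K,v_j)u_j
\le\delta_\epsilon+\sum_j\sup_{\ell\ge0}f(\ell,v_j).
\]
As $\vartheta$ is Lipschitz, $\delta_\epsilon\to0$ when $\epsilon\to0$. For the
last claim, let $\tau$ be the first $m$ with $\lmax(S_m)\ge x$, or $n$ if there
is none.
\end{proof}

\subsection{Bennett, Bernstein, and Gaussian bounds}

We now choose $\vartheta$ so that every eigenvalue of $V$ receives its own
optimal parameter. Denote the scalar Bennett bound by
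\[
q_x(v):=\exp\left(-\frac v{b^2}\,h\Bigl(\frac{bx}v\Bigr)\right),
\qquad q_x(0):=0 .
\]
We will use the standard fact that $q_x(v)\le e^{-t}$ whenever
$x\ge\sqrt{2vt}+bt/3$~\citep[Chapter~2]{BLM13}. The following is our main
result.

\begin{theorem}[Eigenvalue-wise Bennett bound]\label{thm:bennett}
Assume~\eqref{eq:assume}, and let $x>0$ satisfy
\begin{equation}\label{eq:range}
\Bigl(1+\frac{bx}{\sigma^2}\Bigr)\,q_x(\sigma^2)\le e^{-5}.
\end{equation}
Then
\[
\Pr\Bigl[\max_{m\le n}\lmax(S_m)\ge x\Bigr]\le\sum_{j=1}^dq_x(v_j),
\]
and the same bound holds for $\E[N_x(S_n)]$. Condition~\eqref{eq:range} holds if
$x\ge3b$ and $q_x(\sigma^2)\le e^{-9}$, and in particular if $x\ge5\sigma+3b$.
\end{theorem}
\begin{proof}
By scaling, take $b=1$, and write $q:=q_x$. The function
\[
L(\theta):=x\Bigl(\frac{\theta}{1-e^{-\theta}}-1\Bigr)
=x\Bigl(\frac\theta2+\frac\theta2\coth\frac\theta2-1\Bigr)
\]
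is a convex increasing bijection of $[0,\infty)$. For $v>0$ and
$\theta=\log(1+x/v)$, direct calculation gives
\begin{equation}\label{eq:legendre}
-\log q(v)=x\theta-v\psi(\theta)=L(\theta),\qquad q'(v)=q(v)\psi(\theta).
\end{equation}
Let $\theta_0:=\log(1+x/\sigma^2)$ and $\ell_0:=L(\theta_0)$.
Condition~\eqref{eq:range} says that $\ell_0\ge\theta_0+5$. Since
$L(\theta)\ge x(\theta-1)$, we have $\ell_0-\theta_0\ge(1-1/x)\ell_0-1$. This is
at least $5$ when $x\ge3$ and $\ell_0\ge9$, which proves the last sentence of
the theorem.

Define $\vartheta(\ell):=L^{-1}(\max\{\ell,\ell_0\})$. By concavity of $L^{-1}$,
the ratio $\vartheta(\ell)/\ell$ is nonincreasing. So for
$\ell_0\le\ell\le\ell'$,
\[
\frac{\vartheta(\ell')}{\vartheta(\ell)}\le1+\frac{\ell'-\ell}{\ell}
\qquad\text{and}\qquad
\ell-\vartheta(\ell)\ge\frac{\ell}{\ell_0}(\ell_0-\theta_0)\ge5 .
\]
This gives~\eqref{eq:admissible} for $\ell\ge\ell_0$, and the case $\ell<\ell_0$
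follows because $\vartheta$ is constant on $[0,\ell_0]$. Thus $\vartheta$ is
admissible. By Theorem~\ref{thm:generic}, it remains to show that
$f(\ell,v)\le q(v)$ for all $\ell\ge0$ and $v\in[0,\sigma^2]$.

For $0<v\le\sigma^2$, \eqref{eq:legendre} shows that $q'(v)$ is the value of
$e^{-\ell}\psi(\vartheta(\ell))$ at $\ell=-\log q(v)$. So $q'$ is nondecreasing
there by the last claim of Lemma~\ref{lem:trace}, and $q$ is convex on
$[0,\sigma^2]$. If $\ell\ge\ell_0$, then $e^{-\ell}=q(\tilde v)$ for some
$\tilde v\in(0,\sigma^2]$, and~\eqref{eq:legendre} gives
\[
f(\ell,v)=q(\tilde v)+q'(\tilde v)(v-\tilde v)\le q(v).
\]
If $\ell<\ell_0$, then
$\partial_\ell f=e^{-\ell}(x\theta_0-v\psi(\theta_0)-\ell)
\ge e^{-\ell}(\ell_0-\ell)>0$, so $f(\ell,v)\le f(\ell_0,v)\le q(v)$.
\end{proof}

The first part of the next result is in the form used by
\citet[Theorem~4]{HKZ11}, whose parameters are $\bar\sigma^2=\sigma^2/n$ and
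$\bar k=\tr(V)/\sigma^2$.

\begin{theorem}[Bernstein and expectation bounds]\label{thm:bernstein}
Assume~\eqref{eq:assume}. For any $t\ge9$,
\[
\Pr\Bigl[S^*\ge\sqrt{2\sigma^2t}+\frac{bt}3\Bigr]
\le\tr\bigl((V/\sigma^2)^{t/3}\bigr)\cdot e^{-t}.
\]
Also, $\E[S^*]\le x_*+\sigma/5+b/2$, where
$x_*:=\min\{x\ge5\sigma+3b:\sum_jq_x(v_j)\le1\}$.
\end{theorem}
\begin{proof}
Take $b=1$ and $x:=\sqrt{2\sigma^2t}+t/3$. Then $x\ge3$ and
$q_x(\sigma^2)\le e^{-t}\le e^{-9}$, so Theorem~\ref{thm:bennett} applies.
By~\eqref{eq:legendre},
\[
\frac{d\log q_x(v)}{d\log v}=x-v\log(1+x/v),
\]
which is decreasing in $v$. With $y:=\sqrt{2t}/\sigma$ we have
$1+x/\sigma^2=1+y+y^2/6\le e^y$, so the value at $v=\sigma^2$ is at least
$x-\sigma^2y=t/3$. Hence $q_x(v)\le(v/\sigma^2)^{t/3}e^{-t}$ for
$v\le\sigma^2$, and the first claim follows.

For $x\ge x_*$ and $0<v\le\sigma^2$,
\[
-\partial_x\log q_x(v)=\log(1+x/v)\ge(v/x+1/2)^{-1}\ge(\sigma/5+1/2)^{-1}.
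\]
So $\Pr[S^*\ge x_*+s]\le\exp(-s/(\sigma/5+1/2))$ for $s\ge0$. Integrate over
$s$.
\end{proof}

Already for scalars, exponential moment bounds exceed the true Gaussian tail by
a factor of order $x/\sigma$~\citep{Pinelis94,Talagrand95}. For Gaussian series
we recover this factor for every eigenvalue and every $x$. Let $\varphi$ be the
standard normal density, $\Ph(a):=\int_a^\infty\varphi$, and let
$\gamma_1,\gamma_2,\dotsc$ be independent standard normal variables.

\begin{theorem}[Optimal Gaussian bound]\label{thm:gaussian}
Let $A_1,\dotsc,A_n$ be fixed symmetric matrices with $\sum_iA_i^2\preceq V$.
For any $x>0$,
\[
\Pr\Bigl[\lmax\Bigl(\sum_{i=1}^n\gamma_iA_i\Bigr)\ge x\Bigr]
\le6500\,\Pr\Bigl[\max_j\sqrt{v_j}\,\gamma_j\ge x\Bigr]
\le6500\sum_j\Ph\bigl(x/\sqrt{v_j}\bigr).
\]
\end{theorem}

The matrix $\diag(\sqrt{v_j}\,\gamma_j)$ is itself such a series in an
eigenbasis of $V$, so only the constant can be improved. The proof is in
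Appendix~\ref{app:gaussian}.

\begin{remark}
Theorems~\ref{thm:bennett}--\ref{thm:gaussian} extend to bounded self-adjoint
operators on a separable Hilbert space when $V$ is compact. Here $\lmax$ is the
supremum of the spectrum, and the events are taken with strict inequality. To
see this, let $P_d$ project onto the first $d$ vectors of an orthonormal
eigenbasis of $V$. Then $(P_dXP_d)^2\preceq P_dX^2P_d$, so the compressed
summands satisfy the hypotheses with $P_dVP_d$. The largest eigenvalue of the
compressed sum increases to that of the sum.
\end{remark}

\subsection{Discussion}

Take $b=1$. The usual exponential moment method gives the tail bound
$\inf_{\theta>0}\sum_je^{v_j\psi(\theta)-\theta x}$~\citep{Tropp12a}.
Theorem~\ref{thm:bennett} exchanges the infimum and the sum. Its bound is also
at most $\tr(V/\sigma^2)\,q_x(\sigma^2)$, because $q_x$ is convex on
$[0,\sigma^2]$. So throughout the range~\eqref{eq:range}, it improves on the
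Bennett bound $\frac e{e-1}\tr(V/\sigma^2)\,q_x(\sigma^2)$ of \citet{MR26}. The
examples in Subsection~\ref{sec:examples} show that the gain can be an unbounded
factor in the deviation itself.

Little more can be deduced from $V$ and $b$. Let the $X_i$ be diagonal, with
independent centered Bernoulli$(v_j/n)$ entries. As $n\to\infty$, the entries of
$S_n$ tend to independent centered Poisson variables. A Poisson variable $\xi$
with mean $v$ satisfies $\Pr[\xi\ge m]\ge\Ph(\sqrt{2v\,h(m/v-1)})$ for integers
$m\ge v$; this is the Poisson limit of the binomial inequality of \citet{ZS13}.
Let $x\ge1$ and $\ell_j:=-\log q_x(v_j)$. Taking $m=\lfloor v_j+x\rfloor$ in
each coordinate gives
\[
\liminf_{n\to\infty}\Pr[\lmax(S_n)>x-1]\ge
1-\exp\Bigl(-\sum_j\Ph\bigl(\sqrt{2\ell_j}\bigr)\Bigr).
\]
Since $\Ph(\sqrt{2\ell})\sim e^{-\ell}/\sqrt{4\pi\ell}$, each term of
Theorem~\ref{thm:bennett} is sharp up to a factor of order $\sqrt{\ell_j}$ and a
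shift of $x$ by $b$. Moreover, replacing $x$ by $(1-\epsilon)x$ multiplies each
$\ell_j$ by at most $1-\epsilon$, by convexity of $h$. It follows that, as
$x_*/(\sigma+b)\to\infty$, this example has $\lmax(S_n)\ge(1-o(1))x_*$ with
probability tending to one. So the expectation bound in
Theorem~\ref{thm:bernstein} has the exact leading constant, whatever the
spectrum of $V$.

Some condition such as~\eqref{eq:range} is needed. Let
$X_i=\pm n^{-1/2}(e_0e_i^\top+e_ie_0^\top)$ with independent uniform signs. Then
$\lmax(S_n)=1$ always, $V=\diag(1,1/n,\dotsc,1/n)$, and $b=n^{-1/2}$. But
$\sum_jq_1(v_j)\to e^{-1/2}<1$.

Independence is needed as well. \citet{HKZ11} allow martingale differences whose
sum of conditional variances $V_n$ satisfies $V_n\preceq\sigma^2I$ and
$\E\tr V_n\le k\sigma^2$. Under these hypotheses, no bound of the form
$Cke^{-t}$ holds. Indeed, let $\sigma=1$, $k\ge1$, $t\ge2$, and $x=\sqrt{2t}$.
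Stop a Brownian motion $W$ at the first time $\tau$ at which either $\tau=1$ or
$W_\tau=x\tau/2-1/x$. Optional stopping gives $\E[\tau]\le2/x^2=1/t$. Given
$W_1=y>x$, the path meets this line with probability
$\exp(-\frac2x(y-\frac x2+\frac1x))\le e^{-1}$, so
$\Pr[W_\tau>x]\ge(1-e^{-1})\Ph(x)$. Place $\lfloor kt/2\rfloor$ independent
copies on the diagonal, and approximate them by simple random walks with step
$b\to0$. The hypotheses then hold, and the level $\sqrt{2t}+bt/3$ is exceeded
with probability at least $c\min\{1,k\sqrt t\,e^{-t}\}$ for a universal $c>0$.

A deterministic bound $V_n\preceq V$ does not rescue Theorem~\ref{thm:bennett}
for martingales. Fix a small $\sigma>0$ and let
$x:=(1+\sqrt{1+4\sigma^2})/2>1$. Let $v\to0$, and put
$N:=\lceil e^{x/(2v)}\rceil$, $m:=\lceil v^{-4}\rceil$, and $b:=\sigma/\sqrt m$.
First run independent random walks, with very small steps and total variance
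$v$, in the diagonal positions $1,\dotsc,N$. As $N\Ph(v^{-1/2})/m\to\infty$, at
least $m$ of them end above $1$ with probability tending to one. In that case,
add $\pm b(e_0e_j^\top+e_je_0^\top)$ for $m$ such indices $j$. The sum then has
a $2\times2$ compression that dominates
$\bigl(\begin{smallmatrix}0&\sigma\\ \sigma&1\end{smallmatrix}\bigr)$, so its
largest eigenvalue is at least $x$. Yet
$V_n\preceq V:=\diag(\sigma^2,v+b^2,\dotsc,v+b^2)$, and
$\sum_jq_x(v_j)\to e^{-x^2/(2\sigma^2)}$, which can be made as small as we
please.

We leave two questions open. The first is whether the factors $\sqrt{\ell_j}$
can be recovered, where scalar tails allow it, for general independent sums; we
have done this only for Gaussian series. The second is the optimal prefactor for
martingales. By the first martingale example and the bound of \citet{HKZ11}, its
order lies between $k\sqrt t$ and $kt$.

\subsection{Examples}\label{sec:examples}

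Below, $\|\cdot\|_2$ is the spectral norm of a matrix or the Euclidean norm of a
vector.

\subsubsection{Gaussian series with slowly decaying variance}

The first example is a dimension-free form of the noncommutative Khintchine
inequality.

\begin{example}
Let $G:=\sum_i\gamma_iA_i$, $V:=\sum_iA_i^2$, and
$\Gamma:=\max_j\sqrt{v_j\log(j+1)}$. Since $\Ph(a)\le e^{-a^2/2}/2$, applying
Theorem~\ref{thm:gaussian} to $\pm G$ gives
$\Pr[\|G\|_2\ge u\Gamma]\le6500\sum_j(j+1)^{-u^2/2}$. Integrating,
\[
\E\|G\|_2\le C\max_j\sqrt{v_j\log(j+1)}
\]
for a universal constant $C$. For $G=\diag(\sqrt{v_j}\,\gamma_j)$, the reverse
inequality holds with another constant~\citep[Section~2]{vH17}. So $\Gamma$ is,
up to constants, the largest expected norm of a Gaussian series with variance
$V$.

If $v_j=1/\log(j+1)$, then $\E\|G\|_2\le C$ in every dimension. Bounds based on
the intrinsic dimension give only order $\sqrt{\log d}$. The Khintchine bound
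$\inf_{p\ge1}C\sqrt p\,(\tr V^p)^{1/(2p)}$ also diverges as $d\to\infty$.
\end{example}

\subsubsection{Principal component analysis}

The second example shows that any polynomial decay of the spectrum removes the
logarithmic factor from the sample size bound of \citet{Rudelson99}.

\begin{example}
Let $y_1,\dotsc,y_n$ be i.i.d.\ random vectors with $\|y_i\|_2\le\rho$. Let
$\Sig:=\E[y_iy_i^\top]$ have eigenvalues $\lambda_1\ge\lambda_2\ge\dotsb$, and
let $\hat\Sig_n:=n^{-1}\sum_iy_iy_i^\top$. For either choice of sign, the
matrices $\pm(y_iy_i^\top-\Sig)$ satisfy~\eqref{eq:assume} with $b=\rho^2$ and
$V=n\rho^2\Sig$. So for $t\ge9$, Theorem~\ref{thm:bernstein} gives
\[
\Pr\left[\|\hat\Sig_n-\Sig\|_2>\sqrt{\frac{2\rho^2\lambda_1t}n}
+\frac{\rho^2t}{3n}\right]
\le2e^{-t}\sum_j\Bigl(\frac{\lambda_j}{\lambda_1}\Bigr)^{t/3}.
\]
Suppose that $\lambda_j\le\lambda_1j^{-\alpha}$ for some $\alpha\in(0,1)$. Then
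the right side is at most $4e^{-t}$ once $t\ge6/\alpha$. Hence, for
$\epsilon,\delta\in(0,1)$, a sample of size
\[
n\ge\frac{3\rho^2}{\lambda_1\epsilon^2}
\max\Bigl\{9,\ \frac6\alpha,\ \log\frac4\delta\Bigr\}
\]
ensures that $\|\hat\Sig_n-\Sig\|_2\le\epsilon\|\Sig\|_2$ with probability at
least $1-\delta$. The intrinsic dimension can be of order $d^{1-\alpha}$ here,
in which case the bounds based on it require an extra factor of order $\log d$.
\end{example}

\subsection*{References}
{\def\section*#1{}%
}

\appendix

\section{Gaussian series}\label{app:gaussian}

To prove Theorem~\ref{thm:gaussian}, we first find a congruence that gives the
series unit variance in a weak sense. We then use the Gaussian tail $\Ph$ itself
as a test function, an idea familiar from scalar tail
comparisons~\citep[\emph{e.g.},][]{BGH01}.

The weak notion of variance is defined through the mean
\[
\mu(p,p'):=\sqrt{\frac{p+p'}2\cdot\frac{p-p'}{\log p-\log p'}},
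\qquad\mu(p,p):=p .
\]
For $M\succ0$ with eigenvalues $p_j$ and orthonormal eigenvectors $u_j$, and for
symmetric $B$, let
\[
Q(M,B):=\sum_{j,k}\mu(p_j,p_k)\,(u_j^\top Bu_k)^2 .
\]
This is non-negative and positively homogeneous of degree one in $M$.

\begin{lemma}\label{lem:concave}
For each symmetric $B$, the function $M\mapsto Q(M,B)$ is concave.
\end{lemma}
\begin{proof}
On the space of symmetric matrices with the trace inner product, consider the
positive definite operators $\mathcal A_M(B):=(MB+BM)/2$ and
$\mathcal L_M(B):=\int_0^1M^sBM^{1-s}\,ds$. The first is linear in $M$, and the
second is concave in $M$ by Theorem~\ref{thm:lieb}. They commute, and
$Q(M,\cdot)$ is the quadratic form of their geometric mean. The geometric mean
of positive definite operators is monotone and jointly concave~\citep{Ando79},
so the claim follows.
\end{proof}

The mean $\mu$ is chosen to fit between two other quantities. Let
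$a_0:=\sqrt{13}$ and $w(a):=\Ph''(a)=a\varphi(a)$, which is decreasing on
$[a_0,\infty)$.

\begin{lemma}\label{lem:sandwich}
For all $a,c\ge a_0$,
\[
\frac{\varphi(a)-\varphi(c)}{c-a}\le\mu(w(a),w(c))
\le\frac{a^2w(a)+c^2w(c)}{2ac},
\]
where the left side is $w(a)$ if $a=c$.
\end{lemma}
\begin{proof}
Assume $a<c$. Let $\eta:=\log(c/a)$, $\Delta:=(c^2-a^2)/2$, and
$\delta:=\Delta-\eta=\log(w(a)/w(c))$. Write $\shc(y):=\sinh(y)/y$, so that
$\shc(y)=\shc(y/2)\cosh(y/2)$. After squaring and dividing by $w(a)w(c)$, the
claim becomes
\begin{equation}\label{eq:hyperbolic}
\cosh^2(\eta/2)\shc^2(\Delta/2)\le\shc(\delta)\le\cosh^2(\delta/2-\eta).
\end{equation}
Since $\Delta=a^2(e^{2\eta}-1)/2$ and $\eta\le(e^{2\eta}-1)/2$, we have
$e^{2\eta}\le1+\delta/6$. So for every $u\ge\delta/2$,
\begin{equation}\label{eq:gap}
e^{2\eta\tanh u}\le(1+u/3)^{\tanh u}\le1+\frac u3\tanh u\le u\coth u
=\frac{\cosh u}{\shc u}.
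\end{equation}
The second step is Bernoulli's inequality. The third is equivalent to
$3\sinh y\le y(2+\cosh y)$ for $y=2u$, which holds term by term in the power
series.

By convexity of $\log\cosh$ and~\eqref{eq:gap} with $u=\delta/2$,
\[
\cosh^2(\delta/2-\eta)\ge\cosh^2(\delta/2)\,e^{-2\eta\tanh(\delta/2)}
\ge\shc(\delta).
\]
Next, $(\log\shc)'(y)=\coth y-1/y\le\tanh(y/2)$. Using this,
then~\eqref{eq:gap} with $u=\Delta/2$, and then $\log\cosh y\le y\tanh y$ and
$\eta\le\Delta$, we get
\[
\shc(\delta)\ge\shc(\Delta)\,e^{-\eta\tanh(\Delta/2)}
\ge\shc^2(\Delta/2)\,e^{\eta\tanh(\Delta/2)}
\ge\shc^2(\Delta/2)\cosh^2(\eta/2).
\]
This proves~\eqref{eq:hyperbolic}.
\end{proof}

The next lemma provides the congruence. It uses the minimax inequality of
\citet{Fan72}: if $\mathcal D$ is compact and convex, and
$J\colon\mathcal D\times\mathcal D\to\mathbb R$ is continuous in its first
argument and concave in its second, then
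$\min_M\sup_{M'}J(M,M')\le\sup_MJ(M,M)$.

\begin{lemma}\label{lem:congruence}
Suppose that $\sum_iA_i^2\preceq V$ and that $p:=\sum_j\Ph(v_j^{-1/2})$
satisfies $0<p<\Ph(a_0)$. For each $\epsilon\in(0,1)$ there is $T\succ a_0I$
with $\tr\Ph(T)=p$ such that the matrices
$B_i:=\sqrt{1-\epsilon}\,T^{1/2}A_iT^{1/2}$ satisfy
\[
\sum_iQ(M,B_i)\le\tr M\qquad\text{for all }M\succ0 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal D:=\{M:\tr M=1,\ M\succeq(\epsilon/d)I\}$, and let $w^{-1}$ be the
inverse of $w$ on $[a_0,\infty)$. Fix $M\in\mathcal D$. As $\kappa$ runs over
$(0,w(a_0)/\lmax(M)]$, the quantity $\tr\Ph(w^{-1}(\kappa M))$ increases
strictly and continuously from $0$ to at least $\Ph(a_0)$. So it equals $p$ for
exactly one $\kappa$, and this $\kappa$ is continuous in $M$. Define
$T_M:=w^{-1}(\kappa M)\succ a_0I$ and
\[
J(M,M'):=\sum_iQ\bigl(M',T_M^{1/2}A_iT_M^{1/2}\bigr).
\]

We claim that $J(M,M)\le1$. Write $T=T_M$, and work in a basis in which
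$T=\diag(t_j)$. By the upper bound in Lemma~\ref{lem:sandwich},
\[
\kappa J(M,M)=\sum_{i,j,k}t_jt_k\,\mu(w(t_j),w(t_k))\,(A_i)_{jk}^2
\le\sum_{i,j,k}t_j^2w(t_j)\,(A_i)_{jk}^2\le\tr(T^2w(T)V).
\]
The function $v\mapsto\Ph(v^{-1/2})$ has derivative $t^2w(t)/2$ at $v=t^{-2}$,
so it is convex on $[0,1/3]$. This interval contains every $t_j^{-2}$, and it
contains every $v_j$ because $p<\Ph(a_0)$. The tangent line inequality reads
\[
t^2w(t)\,v\le w(t)+2\bigl(\Ph(v^{-1/2})-\Ph(t)\bigr).
\]
Evaluating the trace in an eigenbasis of $V$ therefore gives
\[
\tr(T^2w(T)V)\le\tr w(T)+2\bigl(p-\tr\Ph(T)\bigr)=\kappa,
\]
which proves the claim.

By Lemma~\ref{lem:concave} and Fan's inequality, some $M\in\mathcal D$ satisfies
$J(M,M')\le1$ for all $M'\in\mathcal D$. Take $T:=T_M$. If $M'\succ0$ has trace
one, then $(1-\epsilon)M'+(\epsilon/d)I\in\mathcal D$. Concavity and
non-negativity of $Q$ then give $\sum_iQ(M',B_i)\le1$, and the lemma follows by
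homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Let $G:=\sum_i\gamma_iA_i$ and $p:=\sum_j\Ph(x/\sqrt{v_j})$. We first show that
\begin{equation}\label{eq:gauss}
\Pr[\lmax(G)>x]\le p/\Ph(a_0).
\end{equation}
By scaling, take $x=1$. We may assume that $0<p<\Ph(a_0)$, since otherwise there
is nothing to prove. Fix $\epsilon\in(0,1)$, and take $T$ and $B_i$ from
Lemma~\ref{lem:congruence}. Realize $\gamma_i$ as $W_i(1)$ for independent
Brownian motions $W_i$, and let
\[
Z_s:=\frac{T-\sum_iW_i(s)B_i}{\sqrt{1-s}},\qquad0\le s<1 .
\]
Let $\tau$ be the first time at which $\lambda_{\min}(Z_s)=a_0$, or $1$ if there
is none. If $\sqrt{1-\epsilon}\,\lmax(G)>1$, then the numerator has a negative
eigenvalue at $s=1$, so $\tau<1$.

Let $z_j$ and $u_j$ be the eigenvalues and eigenvectors of $Z_s$. By It\^o's
formula and the divided difference formula for the second derivative of a trace
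function, the drift of $\tr\Ph(Z_s)$ is
\[
\frac1{2(1-s)}\Biggl(\sum_{i,j,k}\frac{\varphi(z_j)-\varphi(z_k)}{z_k-z_j}
\,(u_j^\top B_iu_k)^2-\tr w(Z_s)\Biggr).
\]
For $s<\tau$, the lower bound in Lemma~\ref{lem:sandwich} shows that the sum is
at most $\sum_iQ(w(Z_s),B_i)$. By Lemma~\ref{lem:congruence}, this is at most
$\tr w(Z_s)$. Hence $\tr\Ph(Z_{s\wedge\tau})$ is a bounded non-negative
supermartingale on $[0,1)$. It starts at $p$, and on $\{\tau<1\}$ it reaches at
least $\Ph(a_0)$. So $\Pr[\tau<1]\le p/\Ph(a_0)$, and letting $\epsilon\to0$
proves~\eqref{eq:gauss}.

Since $p$ is continuous in $x$, the bound~\eqref{eq:gauss} also holds for
$\Pr[\lmax(G)\ge x]$. Finally,
$\Ph(a_0)\ge a_0\varphi(a_0)/(1+a_0^2)>1/6475$, so
\[
\Pr[\lmax(G)\ge x]\le\min\{1,6475\,p\}\le6500\,(1-e^{-p})
\le6500\,\Pr\Bigl[\max_j\sqrt{v_j}\,\gamma_j\ge x\Bigr].
\]
The second inequality of the theorem is the union bound.
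\end{proof}

\end{document}
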